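\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}

\title{On the blow-up of the coupled main and subsidiary systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the harmonic reduction $R_{\mu\nu}=\nabla_{(\mu}Q_{\nu)}$ of Einstein's vacuum equations off the constraint surface, keeping the full coupling between the metric and the constraint violation. Generic spherically symmetric, compactly supported perturbations of Minkowski data of arbitrarily small amplitude form trapped spheres and a curvature singularity. The reduced equations break down at a finite coordinate time for all data, symmetric or not, in a neighbourhood of each of these.
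\end{abstract}

\section{Introduction}

In a free evolution of Einstein's equations the constraints hold initially only up to an error, whose fate is decided by a subsidiary system. Friedrich \cite{F05} observed that this system is non-linear. He froze the metric to be flat and found small, spatially constant errors which blow up in finite time. He asked whether blow-up survives when the metric is allowed to react, and proposed spherical symmetry as a test case. He also asked whether the singular data form an open or a thin set.

Gundlach, Calabrese, Hinder and Mart\'in-Garc\'ia \cite{GCHM} noted that freezing the metric omits terms of the same order as those which are kept. For the coupled equations, Babiuc, Szil\'agyi and Winicour \cite{BSW} found exact constraint violating solutions with plane symmetry. These grow exponentially but exist for all times. For localized data the known results point towards stability. Lindblad and Rodnianski \cite{LR} proved the stability of Minkowski space in harmonic gauge, and the global existence theorem of Keir \cite{K} applies to their form of the equations without the gauge condition being imposed. That form differs from Friedrich's by terms which vanish with the constraints. Gasper\'in and Hilditch \cite{GH} give these terms and use formal asymptotic systems to study the effect of such additions.

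We show here that the coupled system does blow up, and that the error may be arbitrarily small, smooth, and supported in a fixed ball. For a generic spherically symmetric error of size $\eps$, trapped spheres form at the radius $\exp((s_*+o(1))/\eps)$, where $s_*$ is given explicitly by the linearized solution. They are followed by a singularity at which the curvature and a scalar invariant of $\nabla Q$ diverge (Theorem 1). No change of gauge can remove it. We then show, without symmetry, that the set of data for which the reduced equations have no global solution has interior points arbitrarily close to the Minkowski data (Theorem 2).

The exponential time scale, and its determination by the radiation field, are familiar from the work of John \cite{J} and H\"ormander \cite{H} on scalar wave equations. The use of monotonicity in null coordinates to follow a trapped region to its end is modelled on Christodoulou's work \cite{C}. The energy condition on which that method rests fails here. Its role is taken by the comparison identities (\ref{super}) and (\ref{sub}) below.

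\section{The hyperbolic reduction and the data}

Let $\Gamma^\mu$ be the contracted Christoffel symbols of $g$ and let $F^\mu$ be gauge source functions \cite{F85}. The {\it main system} is the system of wave equations for $g_{\mu\nu}$ obtained by inserting $Q_\mu=\Gamma_\mu-F_\mu$ into
\begin{equation}\label{main}
R_{\mu\nu}=\nabla_{(\mu}Q_{\nu)} .
\end{equation}
By the Bianchi identity it implies the {\it subsidiary system}
\[
\nabla^\mu\nabla_\mu Q_\nu+Q^\lambda\nabla_{(\lambda}Q_{\nu)}=0 .
\]
The equations are invariant under $g\to-g$, and we use the signature $(-+++)$.

If $Q=Q_\mu dx^\mu$ is regarded as a 1-form, (\ref{main}) is a tensor equation for the pair $(g,Q)$. We call it the {\it coupled system}. It is the model system proposed in \cite{F05}, and also the Z4 system \cite{Z4} with $Z=-Q/2$. The relation $Q^\mu=\Gamma^\mu-F^\mu$ is equivalent to the scalar equations
\begin{equation}\label{coord}
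\nabla^\nu\nabla_\nu x^\mu+Q^\nu\nabla_\nu x^\mu=-F^\mu .
\end{equation}
A solution of the coupled system therefore solves the main system in any coordinates which satisfy (\ref{coord}). The gauge source functions affect only these coordinates, and we take $F^\mu=0$. We use freely the standard local theory of quasi-linear wave equations: existence, uniqueness in domains of dependence, and smooth dependence on the data on compact regions \cite{HE,R}.

Let $m$ be the Minkowski metric, and write $t=x^0$, $x^i=\rho\,\omega^i$ with $\omega\in S^2$. Let $h_{\mu\nu}$ be a smooth $O(3)$-invariant solution of $\Box_m h_{\mu\nu}=0$ whose data on $S=\{t=0\}$ are supported in $\rho\le1$. For $\eps>0$ we consider the data
\begin{equation}\label{data}
g_{\mu\nu}=m_{\mu\nu}+\eps h_{\mu\nu},\qquad \partial_tg_{\mu\nu}=\eps\,\partial_th_{\mu\nu}\qquad\mbox{on } S .
\end{equation}
In Minkowski space put $u=t-\rho+1$, $v=(t+\rho+1)/2$ and $L=\partial_v=\partial_t+\partial_\rho$. For bounded $u$, each $h_{\mu\nu}$ has an expansion in powers of $1/v$ which may be differentiated. The radiation field
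\[
H(u)=\lim_{v\to\infty}v\,h_{\mu\nu}L^\mu L^\nu
\]
is smooth and supported in $[0,2]$. Our only assumption is $H\not\equiv0$. It allows us to define
\begin{equation}\label{sstar}
k=\frac{dH}{du},\qquad s_*=\frac{2}{\max k}\in(0,\infty).
\end{equation}
The linearization of $Q$ is $\dot Q_\mu=\partial^\nu h_{\mu\nu}-\frac12\partial_\mu h_\nu{}^\nu$. Since $\nabla^\nu u=-L^\nu$,
\begin{equation}\label{Qlin}
\dot Q_v=-k(u)/v+O(v^{-2}),\qquad \dot Q_u=O(v^{-1}).
\end{equation}

For example, $h=\rho^{-1}(f(t-\rho)-f(t+\rho))\,dt^2$ with $f\in C_c^\infty(-1,1)$ has $H(u)=f(u-1)$. Here $S$ is flat and totally geodesic, and only the lapse is perturbed. Since $H$ depends linearly and continuously on $h$, the example also shows that our assumption holds on an open and dense set of spherically symmetric $h$.

\section{The spherically symmetric equations}

Write
\[
g=-2N\,du\,dv+r^2d\omega^2,\qquad N=e^\sigma,\qquad r=e^w,\qquad Q=Q_u\,du+Q_v\,dv .
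\]
On scalar functions the subscripts $u,v$ denote derivatives. The $vv$, $uv$ and angular components of (\ref{main}) are
\begin{align*}
-2(r_{vv}-\sigma_vr_v)/r&=\partial_vQ_v-\sigma_vQ_v,\\
-\sigma_{uv}-2r_{uv}/r&=\tfrac12(\partial_uQ_v+\partial_vQ_u),\\
N+2(rr_{uv}+r_ur_v)&=-r(r_uQ_v+r_vQ_u).
\end{align*}
The $uu$ component follows from the first by exchanging $u$ and $v$. We put
\begin{gather*}
X=-w_u,\qquad Y=-w_v,\qquad V=N/r^2,\\
A=2Y-Q_v,\qquad B=2X-Q_u,\qquad a=A/N,\qquad b=B/N .
\end{gather*}
A sphere is trapped if $X,Y>0$. The equations become
\begin{gather}
a_v=2Y^2/N,\qquad b_u=2X^2/N,\label{ab}\\
X_v=Y_u=\tfrac12(AX+BY+V),\label{XY}\\
\sigma_{uv}=\tfrac12(A_u+B_v)-2XY .\label{sig}
\end{gather}
Define $\xi$ and $\eta$ by
\begin{equation}\label{AB}
A_u=AB+V+N\xi,\qquad B_v=AB+V+N\eta .
\end{equation}
The first equation of (\ref{ab}) says that $Z_1=A_v-\sigma_vA-2Y^2$ vanishes. From (\ref{XY})--(\ref{AB}) and $V_v=(\sigma_v+2Y)V$ we find
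\[
\partial_uZ_1-BZ_1=N\left(\xi_v-\tfrac12A(\xi-\eta)\right).
\]
There is a similar identity for $Z_2=B_u-\sigma_uB-2X^2$. Hence
\begin{equation}\label{xieta}
\xi_v=\tfrac12A(\xi-\eta),\qquad \eta_u=\tfrac12B(\eta-\xi).
\end{equation}
Conversely, (\ref{XY})--(\ref{xieta}) propagate (\ref{ab}) from a pair of intersecting null rays. We also note that
\begin{equation}\label{inv}
N\xi=-\partial_uQ_v+\tfrac12(AQ_u+BQ_v),\qquad
\nabla_{[\mu}Q_{\nu]}\nabla^{[\mu}Q^{\nu]}=-\tfrac12(\xi-\eta)^2 .
\end{equation}

After (\ref{AB}) is inserted into (\ref{sig}), equations (\ref{XY})--(\ref{xieta}) form a semi-linear system. Picard iteration solves its characteristic initial value problem in a rectangle on a maximal, relatively open past set $\cD$. It also gives the usual {\it continuation criterion}: a point belongs to $\cD$ if the interior of its past does, and if $w,\sigma,X,Y,A,B,\xi,\eta$ are bounded there.

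For a pair of functions define
\[
\cL(\alpha,\beta)=\left(\alpha_v-\tfrac12(A\alpha+B\beta),\ \beta_u-\tfrac12(A\alpha+B\beta)\right).
\]
Then $\cL(X,Y)=(V/2,V/2)$. Where $a$ and $b$ do not vanish we put
\[
\bar X=B+2\xi/a,\qquad \bar Y=A+2\eta/b ,
\]
and (\ref{AB}), (\ref{xieta}) give
\begin{align}
\cL(B,\bar Y)&=(V,\ V-2\eta\,b_u/b^2),\label{super}\\
\cL(\bar X,A)&=(V-2\xi\,a_v/a^2,\ V).\label{sub}
\end{align}
Finally, let $\cW\psi=-\psi_{uv}+\frac12(A\psi_u+B\psi_v)$, so that $\cL(-\psi_u,-\psi_v)=(\cW\psi,\cW\psi)$. Equation (\ref{XY}), and equation (\ref{coord}) for $x^\mu=(t,\rho\,\omega^i)$, read
\begin{equation}\label{W}
\cW w=V/2,\qquad \cW t=0,\qquad \cW\rho=V\rho .
\end{equation}
Being linear, the last two equations define $t$ and $\rho$ on all of $\cD$, whether or not these functions remain coordinates.

\section{The growth of the constraint violation}

Fix $\delta>0$. By Sard's theorem $k$ has a regular value $k_1\in(0,\max k)$ with $2/k_1<s_*+\delta$. Let $u_1$ be the first point at which $k=k_1$. Choose $u_2>u_1$ with $k'>0$ on $[u_1,u_2]$, and $s_1$ with $2/k(u_2)<s_1<2/k_1$. Choose a compact interval $U\subset(u_1,u_2)$ of positive length on which $2/k<s_1$. Finally, fix $\gamma\in(0,1/4)$ with
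\[
k,\,k'\ge2\gamma\ \mbox{ on }[u_1,u_2],\qquad 1-\tfrac12k_1s_1\ge2\gamma .
\]
Below, positive constants $c,C$ and those implicit in $O$ and $\asymp$ depend only on $h$ and these choices. Terms $o(1)$ tend to zero uniformly as $\eps\to0$.

For fixed $v_0\ge10$ and small $\eps$ the solution with data (\ref{data}) exists for $0\le t\le v_0+2$. It is $O(3)$-invariant, and it equals $m$ for $\rho\ge t+1$. We normalize its null coordinates by $u=t-\rho+1$ on $\{t=3\}$ and $v=\rho$ on $\{\rho=t+1\}$. On $u=0$ we then have
\begin{gather*}
N=1,\quad r=\rho=t+1=v,\quad \xi=\eta=0,\\
A=2Y=-2/v,\quad B=2X=1/v .
\end{gather*}
We introduce the quantities
\[
P=A+2/v,\qquad y=Y+1/v,\qquad \chi=\sigma_v-P/2,
\]
which vanish on $u=0$, and the rescaled fields
\[
\hat X=\frac{vX}{N},\qquad \hat B=\frac{vB}{N},\qquad \hat\xi=\frac{v\xi}{\eps N},\qquad \hat P=\frac{vP}{\eps N}.
\]
On $v=v_0$, $0\le u\le2$, the solution tends to the flat one as $\eps\to0$. By (\ref{Qlin}) and (\ref{inv}), $\hat\xi$ tends there to $k'+O(1/v_0)$. We can therefore let $v_0=v_0(\eps)\le1/\eps$ tend to infinity so slowly that, on $v=v_0$,
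\begin{equation}\label{init}
N=1+o(1),\qquad \hat X,\ t_u,\ -\rho_u=\tfrac12+o(1),\qquad \hat\xi=k'+o(1).
\end{equation}
Set
\[
v_1=\eps^{-6},\qquad v_2=e^{s_1/\eps},\qquad \Lambda=v_2^2 .
\]
Let $\cD$ be the domain of the maximal solution in $[0,u_2]\times[v_0,v_2]$. Let $\cP$ consist of those points of $\cD$ in whose entire past, within this rectangle, $A\le\Lambda$. We estimate the solution on $\cP$. The errors will be measured by
\[
I=\int_0^uN\,du',\qquad J=\int_0^uN^2du',\qquad E=(1+I)(1+\eps J),
\]
which are non-decreasing in $u$.

We first integrate in $u$. Suppose that on a segment $[0,u]\times\{v\}$
\begin{equation}\label{hyp}
0\le\hat X\le1,\qquad |\hat\xi|\le1+\max|k'|,\qquad I\le v .
\end{equation}
Then $w_u=-X$ and (\ref{ab}) give
\begin{equation}\label{rB}
ve^{-I/v}\le r\le v,\qquad 1\le\hat B\le1+2I/v .
\end{equation}
Thus $0<B\le3N/v$, $V\le CN/v^2$ and $\int B\,du'\le3I/v\le3$. Gronwall's lemma, applied in turn to the equations for $\eta_u$, $A_u$ and $Y_u$, yields
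\begin{equation}\label{crude}
|\eta|\le C\eps J/v^2,\qquad |A|+|Y|\le C(1+\eps J)/v .
\end{equation}
Each of $AB$, $AX$, $BY$, $XY$, $V$, $N\eta$ is therefore $O(N(1+\eps J)/v^2)$. Since $P_u=A_u$, $y_u=Y_u$ and $\chi_u=\frac12B_v-2XY$, it follows that
\begin{equation}\label{P}
P=\frac\eps v\int_0^u\hat\xi N^2du'+O(E/v^2),\qquad |y|+|\chi|\le CE/v^2 .
\end{equation}

Next we consider the equations in the $v$ direction. Because $\sigma_v=\frac12A+1/v+\chi$,
\begin{equation}\label{transport}
\alpha_v=\tfrac12A\alpha+f\qquad\mbox{implies}\qquad (v\alpha/N)_v=-\chi\,v\alpha/N+vf/N .
\end{equation}
We apply this to $X$ and $\xi$. We also differentiate $\eps\hat P=va+2/N$ by means of (\ref{ab}). The results are
\begin{gather*}
\hat X_v=-\chi\hat X+\tfrac12(\hat BY+v/r^2),\qquad
\hat\xi_v=-\chi\hat\xi-\frac{vA\eta}{2\eps N},\\
\hat P_v=\frac{2}{\eps N}(vy^2-2y-\chi).
\end{gather*}
The terms of order $1/v$ in $\hat BY+v/r^2$ cancel by (\ref{rB}). Under the hypothesis (\ref{hyp}) we thus have
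\begin{equation}\label{der}
|\hat X_v|+|\hat\xi_v|\le\frac{C}{v^2}\Big(E+(1+\eps J)\frac JN\Big),\qquad
|\hat P_v|\le\frac{C}{\eps N}\Big(\frac E{v^2}+\frac{E^2}{v^3}\Big).
\end{equation}

We now use a continuity argument in $v$ on an arbitrary rectangle in $\cP$ with lower corner $(0,v_0)$. For $v\le v_1$ assume $\frac12\le N\le2$, $|\hat X-\frac12|\le\frac14$ and $|\hat\xi-k'|\le1$. Then (\ref{hyp}) holds and $I,J,E=O(1)$. Hence $\hat X_v,\hat\xi_v=O(v^{-2})$ and $\sigma_v=O(\eps/v+v^{-2})$. So $\hat X$, $\hat\xi$ and $\sigma$ change by $O(1/v_0+\eps\log v_1)=o(1)$, which improves the assumptions. At $v=v_1$, (\ref{P}) gives $\hat P=k+o(1)$.

For $v\ge v_1$ assume
\begin{equation}\label{boot}
\begin{gathered}
|\hat X-\tfrac12|+|\hat\xi-k'|+|\hat P-k|\le\gamma,\\
|1/N-1+\tfrac12k\,\eps\log v|\le\gamma,\qquad J\le N/\eps .
\end{gathered}
\end{equation}
Then $N\ge c$ everywhere, and $N\le1/\gamma$ for $u\le u_1$. For $u\ge u_1$ we have $\hat P\ge\gamma$ and $A\le\Lambda$, whence $\log N\le C/\eps$. From $1+J\le CN/\eps$ and $J_u=N^2$ we get $N\le C\eps^{-1}J_u/(1+J)$. Therefore
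\begin{equation}\label{IE}
I\le C\eps^{-1}\log(1+J)\le C\eps^{-2},\qquad E\le C\eps^{-2}N .
\end{equation}
In particular (\ref{hyp}) holds, and (\ref{P}) shows that
\begin{equation}\label{sigv}
\sigma_v=\frac{\eps N}{2v}\big(\hat P+O(\eps^3)\big).
\end{equation}
For $u\ge u_1$ this gives $N/v\le C\sigma_v/\eps$. For all $u$, then,
\[
\int_{v_1}^vN\,\frac{dv'}{v'}\le C\eps^{-2}.
\]
Inserting this and (\ref{IE}) into (\ref{der}), and using $1/v\le\eps^6$, we obtain
\[
\int_{v_1}^v\big(|\hat X_v|+|\hat\xi_v|+Ev'^{-2}\big)dv'\le C\eps^2,\qquad
\int_{v_1}^v|\hat P_v|\,dv'\le C\eps^3 .
\]
This improves the first assumption in (\ref{boot}). Equation (\ref{sigv}) now reads $(1/N)_v=-\eps(k+o(1))/(2v)$, which improves the second. For the third, write (\ref{P}) as
\[
\big(\hat P+O(\eps^3)\big)N=\int_0^u\hat\xi N^2du' .
\]
The part of the integral over $u'\le u_1$ is bounded, and $\hat\xi\ge\gamma$ on the rest. Hence
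\begin{equation}\label{JN}
J\le CN\ \mbox{ for all }u,\qquad N\le C(1+J)\ \mbox{ for }u\ge u_1 .
\end{equation}
This closes the argument. We have shown that, throughout $\cP$,
\begin{equation}\label{asym}
\begin{gathered}
\hat X=\tfrac12+o(1),\qquad \hat B=1+o(1),\qquad \hat\xi=k'+o(1),\\
I=o(v),\qquad \int_{v_0}^vEv'^{-2}dv'=o(1),\\
1/N=1-\tfrac12k(u)\,\eps\log v+o(1),
\end{gathered}
\end{equation}
and that $\hat P=k+o(1)$ for $v\ge v_1$.

The functions $\psi=t,\rho$ are treated in the same way. Put $\iota=0$ for $t$ and $\iota=1$ for $\rho$, and assume $|\psi_u|\le N$. Integration in $u$, using (\ref{W}) and (\ref{crude}), gives $\psi=v+O(1+I)$ and $\psi_v=1+O(E/v)$. By (\ref{transport}),
\[
(v\psi_u/N)_v=-\chi\,v\psi_u/N+\tfrac12\hat B\psi_v-\iota\,v\psi/r^2=\tfrac12-\iota+O(E/v).
\]
The integral of the error term is $o(v)$ by (\ref{asym}). With (\ref{init}) this improves the assumption, and proves that on $\cP$
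\begin{equation}\label{trho}
r,\ t,\ \rho=(1+o(1))\,v,\qquad t_u,\ -\rho_u=(\tfrac12+o(1))N .
\end{equation}

\section{The formation of trapped spheres}

For fixed $\eps$ all unknowns are bounded on $\cP$. By the continuation criterion $\cP$ is compact. Let $\Sigma$ be its boundary relative to $[0,u_2]\times[v_0,v_2]$.

At a point of $\cP$ where $A=\Lambda$ we must have $u>u_1$ and $v>v_1$, since otherwise $|A|\le C/v$. There $\xi>0$ and $\sigma_v>0$, so that $A_u>0$ and $A_v>0$ by (\ref{AB}) and (\ref{ab}). The maximum of $A$ over the past of a point of $\Sigma$ is $\Lambda$, and it can thus be attained only at that point. Hence $\Sigma$ is a space-like curve on which $A=\Lambda$. On it,
\[
J\asymp N\asymp v\Lambda/\eps,\qquad \xi\asymp\Lambda,\qquad \xi/a\asymp N .
\]
An outgoing ray with $u\in U$ cannot stay in $\cP$ up to $v=v_2$, for (\ref{asym}) would make $1/N$ negative. It meets $\Sigma$ at a value $v=r_*(u)$. Since $1/N=o(1)$ there,
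\begin{equation}\label{rstar}
\eps\log r_*(u)=2/k(u)+o(1).
\end{equation}

Consider a segment $[0,u]\times\{v\}$ which ends on $\Sigma$. Along it $\int B\,du'=o(1)$, and (\ref{xieta}) gives
\[
\eta=-\frac{\eps}{2v^2}\int_0^u(k'+o(1))N^2du' .
\]
Thus $\eta\le C\eps/v^2$ along the segment, and $\eta<0$ at its end. At the end point put
\[
G=\frac{\eps}{v^2}\int_0^ukN^2du'\asymp\frac{\eps N}{v^2}\asymp\frac\Lambda v .
\]
Suppose that along the segment
\[
\beta_u=\tfrac12(A\alpha+B\beta)+f,\qquad v\alpha/N=c_0+o(1),\qquad f=O(N/v^2),
\]
with a constant $c_0$ and with $\beta=O(1/v)$ at $u=0$. Then $A\alpha=\eps(c_0k+o(1))N^2/v^2+O(N/v^2)$. The terms $O(N/v^2)$ integrate to $O(1/v)=o(G)$, and we get
\[
\beta=(c_0/2+o(1))\,G\qquad\mbox{on }\Sigma .
\]
If only $f\ge-CN/v^2$ is known, the corresponding lower bound holds.

We apply this to the pairs $(X,Y)$, $(t_u,t_v)/v$, $(\rho_u,\rho_v)/v$ and $(B,\bar Y)$. For the last one we use (\ref{super}), the upper bound on $\eta$, and $0\le b_u/b^2=2\hat X^2N/\hat B^2\le CN$. We conclude that on $\Sigma$
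\begin{equation}\label{onSigma}
\begin{gathered}
X=(\tfrac12+o(1))B\asymp N/v,\qquad 0<\bar X\le CN,\\
Y=(\tfrac14+o(1))G\asymp A/v,\qquad \bar Y\ge(\tfrac12+o(1))G,\\
t_u,\ -\rho_u=(1+o(1))\,vX,\qquad t_v,\ -\rho_v=(1+o(1))\,vY .
\end{gathered}
\end{equation}
In particular, {\it the spheres of $\Sigma$ are trapped.}

\section{The singularity}

Fix $\bar u\in U$ and write $r_*=r_*(\bar u)$. Then $r_*+1<v_2$. Let $\cT$ consist of the points of $\cD$ with $u\le\bar u$ and $r_*\le v\le r_*+1$ which lie on $\Sigma$ or to its future. The two past directed null rays from any point of $\cT$ stay in $\cT$ until they reach $\Sigma$.

By (\ref{ab}), $A$ and $B$ are positive on $\cT$. This gives a {\it positivity principle}: if both components of $\cL(\alpha,\beta)$ are non-negative and $\alpha,\beta>0$ on $\Sigma$, then $\alpha,\beta>0$ on $\cT$. Otherwise, take a zero of $\alpha$ or $\beta$ with minimal $u+v$. On the two null segments which join it to $\Sigma$ we have $\alpha_v\ge0$ and $\beta_u\ge0$, a contradiction. The principle also holds on the part of $\cT$ in the past of a given point.

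It shows first that $X,Y>0$. The same argument, applied to (\ref{xieta}), gives $\xi>0>\eta$. In particular $\xi$ increases with $v$, so that $\xi\ge c\Lambda$.

With these signs, (\ref{ab}), (\ref{super}) and (\ref{sub}) imply
\[
\cL(B-X,\ \bar Y-Y)\ge0,\qquad \cL(X-\nu\bar X,\ Y-\nu A)\ge0
\]
for any constant $\nu\in(0,1/2]$. By (\ref{onSigma}) both pairs are positive on $\Sigma\cap\cT$ if $\nu=c/r_*$ with a sufficiently small $c$. Hence on all of $\cT$
\begin{equation}\label{pinch}
\nu(B+2\xi/a)<X<B,\qquad \nu A<Y<A .
\end{equation}

The upper bounds force the solution to end. Indeed, they give
\[
r_{uv}=r\left(XY-\tfrac12(AX+BY+V)\right)<0 .
\]
On $\Sigma$ we have $-r_v=rY\ge c\Lambda$, and this inequality therefore persists on $\cT$. Along $u=\bar u$ it yields $r\le r_*-c\Lambda(v-r_*)$. Since $\Lambda\ge r_*^2$, the ray leaves $\cD$ at some $v^*<r_*+1$.

The lower bounds show that $r\to0$ at its end. Suppose instead that $r$ has a positive lower bound on the ray. As $r_u<0$, the same bound holds on $\cT\cap\{v<v^*\}$. There the integrals $\int Y\,dv$ and $\int X\,du$ along null segments are bounded, and by (\ref{pinch}) so are $\int A\,dv$ and $\int B\,du$. We integrate $\sigma_{uv}\le\frac12(A_u+B_v)$ over the triangle between a point and $\Sigma$. This bounds $\sigma$, and hence $V$, from above. Now
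\[
X_v=Y_u\le XY/\nu+V/2 ,
\]
so that Gronwall's lemma bounds $X$ and $Y$. Then $A$ and $B$ are bounded by (\ref{pinch}), $\xi$ and $\eta$ by the linear system (\ref{xieta}), and $\sigma$ by (\ref{sig}) and (\ref{AB}). The continuation criterion gives $(\bar u,v^*)\in\cD$, a contradiction.

The singularity is reached at a finite value of the affine parameter $\lambda$, defined by $d\lambda=N\,dv$. For (\ref{ab}) and (\ref{pinch}) give the Riccati inequality
\[
\frac{da}{d\lambda}=\frac{2Y^2}{N^2}\ge2\nu^2a^2,\qquad a>0 .
\]
Moreover $\xi_v\ge\frac12A\xi\ge\frac12Y\xi$. Thus $\xi\sqrt r$ increases and $\xi-\eta\to\infty$. Finally, the sectional curvature of the planes tangent to the spheres is $r^{-2}+2XY/N>r^{-2}$. By symmetry it is an eigenvalue of the curvature operator on 2-forms. The traces of the first six powers of this operator can therefore not all remain bounded.

The slab $0\le t<v_0+2$, the flat region $u\le0$, and $\cD\times S^2$ without the future sides of the rectangle agree on their overlaps. Together they form a globally hyperbolic development $(M,g,Q)$ of the data. In view of (\ref{inv}) and (\ref{rstar}) we have proved the following.

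\medskip\noindent
{\bf Theorem 1.} {\it Let $h$ be spherically symmetric with $H\not\equiv0$, let $s_*$ be given by (\ref{sstar}), and let $\delta>0$. For all sufficiently small $\eps>0$ the data (\ref{data}) have a development which solves the coupled system and contains an interval of outgoing null cones with these properties:
\begin{itemize}
\item[(i)] The maximum $r_{\max}$ of the area radius on each cone satisfies $|\eps\log r_{\max}-s_*|<\delta$. From some point on, all spheres of the cone are trapped.
\item[(ii)] The generators have finite affine length, and $r\to0$ at their future ends.
\item[(iii)] At these ends $\nabla_{[\mu}Q_{\nu]}\nabla^{[\mu}Q^{\nu]}\to-\infty$, and a scalar polynomial in the curvature of $g$ is unbounded.
\end{itemize}}

\section{The singular data set}

Theorem 1 does not by itself give a breakdown at a finite value of $t$, since the coordinates might avoid the singularity. We show that they fail earlier, and in a way which is stable under all perturbations.

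By (\ref{W}), (\ref{onSigma}) and the positivity principle, $t_u,t_v>0$ on $\cT$. On the part of $\cT$ where $r\ge r_*/256$, (\ref{pinch}) gives
\[
XY/V\ge2\nu^2\xi r^2\ge c\Lambda\ge4 .
\]
Put $\phi=4r_*(r/r_*)^{1/8}$. Then (\ref{W}) implies
\[
\cW(\rho-\phi)=V\rho+\frac\phi8\Big(\frac{XY}8-\frac V2\Big),\qquad \cW(t+2\rho)=2V\rho .
\]
On $\Sigma\cap\cT$ both $\rho-\phi$ and $t+2\rho$ have negative $u$ and $v$ derivatives, by (\ref{onSigma}). Let $p$ be a point of $\cT$ on the ray $u=\bar u$. Suppose that $r(p)\ge r_*/256$ and that $\rho\ge0$ on the part of $\cT$ in the past of $p$. By the positivity principle these derivatives are negative on that part. So are those of $\rho$, and at $p$
\[
\rho\le4r_*(r/r_*)^{1/8}-(3+o(1))r_*,\qquad t+2\rho\le(3+o(1))r_* .
\]
The first bound is negative for $r=r_*/256$. But $r\to0$ along the ray. Therefore $\rho$ must vanish somewhere in the past of $p$ before $r(p)$ reaches this value. As $\rho_u,\rho_v<0$, it first does so at $p$ itself, and it changes sign there.

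We obtain a compact piece $\mathcal C=\{\bar u\}\times[r_*,v']\times S^2$ of the cone on which $t_v>0$, with $\rho>0$ at the lower end and $\rho<0$ at the upper end. By the second bound above and (\ref{trho}), $t<4r_*$ on the causal past of $\mathcal C$. We tilt the null boundaries of this past slightly outwards. This gives a compact neighbourhood $\cK\subset M$ of it on which still $t<4r_*$, and which is swept out by space-like hypersurfaces $S_\tau$, $0\le\tau\le1$, with a common edge and with $S_0\subset S$.

To perturb the solution on $\cK$ we use a reduction relative to a background connection (cf.\ \cite{HE}). Fix a torsion-free connection $\hat\Gamma$ on $M$ whose coefficients in the coordinates $x^\mu$ vanish near $S$. For a metric $g'$ put
\[
Q[g']^\mu=g'^{\alpha\beta}\big(\Gamma'^\mu_{\alpha\beta}-\hat\Gamma^\mu_{\alpha\beta}\big)+\zeta^\mu ,
\]
where $\zeta$ is the fixed vector field for which $Q[g]=Q$. It vanishes near $S$. With this choice (\ref{main}) is a system of quasi-linear wave equations for $g'$. It is solved by $g$, and near $S$ it is the main system.

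Take any smooth data, without symmetry, which are sufficiently close to (\ref{data}) in $C^j(S_0)$ for a sufficiently large $j$. By Cauchy stability they have a solution $g'$ on $\cK$ which is $C^2$-close to $g$. The $S_\tau$ remain space-like, and the spheres of $\mathcal C$ remain trapped. Solving (\ref{coord}) for $(g',Q[g'])$ we obtain a map $x':\cK\to\mathbb R^4$ which is $C^1$-close to $(t,\rho\,\omega)$ and coincides with it near $S$. In particular $x'^0<4r_*$.

Suppose that the main system with these data had a smooth Lorentzian solution $\tilde g$ on $[0,4r_*]\times\mathbb R^3$ with space-like slices $t=const$. We claim that $x'$ is an isometric embedding of $(\cK,g')$ into this space. The argument is of the type used in \cite{CG}.

By uniqueness, $x'^*\tilde g=g'$ near $S$. If this holds before $S_\tau$, it holds on $S_\tau$ by continuity, and $x'$ is a local diffeomorphism there. By Section 2 the push-forward of $g'$ solves the main system. It has the same Cauchy data as $\tilde g$ on the image of $S_\tau$, so local uniqueness extends the equality beyond $S_\tau$. Thus $x'$ is a local isometry, and $x'^0$ is a time function on $\cK$.

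If two points had the same image, we could choose past directed time-like geodesics from them whose initial vectors have the same image. These geodesics stay in $\cK$ until they reach $S$, and their images coincide. They reach $S$ at the same parameter, at the same point and with the same tangent. The two points are therefore equal, which proves the claim.

On $\mathcal C$ we still have $\partial_vx'^0>0$. The level sets $\{x'^0=s\}\cap\mathcal C$ are graphs over $S^2$ for $s$ in an interval $[s_-,s_+]$, with $\rho>0$ on the first and $\rho<0$ on the last. The spatial part of $x'$ maps them to a continuous family of smooth embeddings $f_s:S^2\to\mathbb R^3$. The integral
\[
\int_{S^2}f_s^*(x^1dx^2\wedge dx^3)
\]
equals the enclosed volume up to sign, and so never vanishes. But it is close to $4\pi\rho^3/3$, and has opposite signs at $s_-$ and $s_+$. This is a contradiction. Since $4r_*\le e^{(s_*+\delta)/\eps}$ by (\ref{rstar}), we arrive at our second result.

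\medskip\noindent
{\bf Theorem 2.} {\it Under the assumptions of Theorem 1, and for all sufficiently small $\eps>0$, the data (\ref{data}) have a neighbourhood in $C^\infty(S)$ with the following property. For no data in it, symmetric or not, does the main system with $F^\mu=0$ have a smooth Lorentzian solution with space-like slices $t=const.$ on
\[
0\le t\le\exp\big((s_*+\delta)/\eps\big),\qquad x\in\mathbb R^3 .
\]
The corresponding solutions of the coupled system contain trapped surfaces. In particular, the Minkowski data are a limit of interior points of the singular data set which differ from them only in the unit ball.}

\section{Concluding remarks}

The reaction of the metric does not cure the blow-up found in \cite{F05}, and neither does dispersion in three space dimensions. The error needs to contain only an outgoing wave with $H\not\equiv0$. Its amplitude determines when the catastrophe occurs, but not whether it occurs.

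The mechanism uses the curl of $Q$. In the gradient case $Q=df$, suggested in \cite{F05} as a further simplification, (\ref{inv}) gives $\xi=\eta$, and (\ref{xieta}) makes both constant. They then vanish for localized data, and the growth found in Section 4 is absent.

The results concern the form (\ref{main}) of the equations. Comparison with \cite{K} shows that adding terms which vanish with the constraints can decide between global existence and blow-up for small data. The damping terms of \cite{GCHM} are not covered by our argument. Nor have we shown that the curvature singularity, as distinct from the trapped surfaces and the breakdown of the main system, persists without symmetry. Finally, $s_*$ gives the exact exponential scale of the radius at which the cones collapse, but for the lifespan of the main system we have proved only the upper bound.

\end{document}
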